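# Directional error control for graphical multiple testing procedures under Gaussian correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graphical procedures pass significance level from rejected hypotheses to the remaining ones, and they control the familywise error rate under any dependence. When two-sided rejections are reported with signs, the probability of a wrong conclusion has been understood mainly for independent statistics. We study it for arbitrary graphs and correlated Gaussian statistics, adapting the idea behind adaptive discarding (ADDIS) of charging each error to a more likely window of outcomes. We prove exact control at every level $\alpha\le0.05$ under an explicit bound on the correlations. The bound covers all graphs with nonzero weights at least $1/100$ and correlations at most $1/2$ in absolute value. We also prove exact control for *every* correlation matrix when $\alpha$ is below an absolute constant and the nonzero weights are at least $\alpha^{1/4}$. For strong correlations at conventional levels, we obtain an explicit inflation factor but not exact control. The number of hypotheses enters none of the bounds.

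## 1 Introduction

A confirmatory clinical trial often compares several doses with a control on several endpoints. Its testing strategy is commonly drawn as a weighted graph, which specifies where the level of a rejected hypothesis goes next [3, 4]. This framework includes fixed-sequence testing, the fallback procedure [17] and the weighted Holm procedure [12]. When a two-sided hypothesis is rejected, the report also says whether the treatment helps or harms. The usual familywise error rate (FWER) guarantee does not cover that statement.

Formally, we observe $X\sim N(\theta,\Sigma)$ in $\mathbb R^m$, where $\Sigma$ is an unknown, possibly singular, correlation matrix. Let $Q$ be the standard normal upper tail function. We test $H_i:\theta_i=0$ using $P_i=2Q(|X_i|)$, and on rejection we claim that $\theta_i$ has the sign of $X_i$. The directional FWER is
$$
\mathrm{dFWER}=\Pr\{\text{some }H_i\text{ with }\theta_iX_i\le0\text{ is rejected}\}.
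$$
It counts both rejected true nulls and wrong signs.

Shaffer [13] proved directional control for Holm's procedure under independence and conditions on the marginals. Finner [7] extended this to a large class of closed tests, and Heller and Solari [11] obtained it by conditioning on the observed signs, again under independence. Under dependence, modified stepwise procedures are available [1, 10], and Westfall, Bretz and Tobias [16] studied closed tests numerically.

The closest earlier work is that of Grandhi, Guo and Romano [9] on the simplest graph, a fixed sequence. They prove control under independence, under certain positive dependence conditions, and for two jointly normal statistics. Without dependence assumptions, they show that the levels $\alpha/2^{i-1}$ are valid and cannot be raised. For a general graph under correlation, we know of no published bound whose ratio to $\alpha$ stays bounded as $m$ grows.

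Let $w_*\in(0,1]$ be a lower bound on the nonzero weights that the procedure can assign at any stage. Throughout, put
$$
p=\alpha/2,\qquad c=Q^{-1}(p),\qquad b=Q^{-1}(pw_*),
$$
so that all finite critical values lie in $[c,b]$. We prove the following for every $m$, every $\theta$ and every graph.

* For every $\Sigma$, the dFWER is at most an explicit multiple of $\alpha$, provided $b\le3c$ (Theorem 1). The multiple is at most $1.27$ when $\alpha=0.05$ and $w_*=1/4$.
* If $\alpha\le0.05$ and the correlations are at most $(c-0.1)/(b+0.1)$ in absolute value, then $\mathrm{dFWER}\le\alpha$ (Theorem 2).
* If $\alpha\le\min(\alpha_0,w_*^4)$, where $\alpha_0$ is an absolute constant, then $\mathrm{dFWER}\le\alpha$ for every $\Sigma$ (Theorem 3).

In particular, every graph controls directional errors under all Gaussian correlations once the level is small enough. The constant $\alpha_0$ given by our proof is far below conventional levels.

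Our starting point is ADDIS-Spending, due to Tian and Ramdas [15]. It spends error budget only on hypotheses whose $p$-values fall in an intermediate window. This is valid because, for a uniformly conservative $p$-value [6, 18], the probability of an error is at most a fixed multiple of the probability of the window. We use the same comparison inside the proof and leave the procedure unchanged. In place of independence, we condition on the residual of $X$ after regression on one coordinate, a device also used by Fithian and Lei [8]. The new step is to split the level among random routes through the graph and to construct disjoint windows along each route.

**Paper outline.** Section 2 describes graphical procedures and their errors. Section 3 develops the charging argument and states the three theorems. Section 4 evaluates the constants, and Section 5 lists what remains open. Appendix A records the Gaussian inequalities we use, and Appendix B proves Theorem 3.

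## 2 Graphical procedures and their errors

### 2.1 Weights and routes

A graph consists of initial weights $w_i\ge0$ with sum at most one, and transition weights $G_{ij}\ge0$ with $G_{ii}=0$ and row sums at most one. Consider a random walk that starts at $i$ with probability $w_i$, moves from $i$ to $j$ with probability $G_{ij}$, and is killed with any leftover probability. Its *route* $\pi$ lists the distinct vertices visited, in order of first visit. For $i\in J\subseteq\{1,\dots,m\}$, let
$$
w_i(J)=\Pr\nolimits_\pi\{i\text{ is the first entry of }\pi\text{ that lies in }J\}.\tag{1}
$$

**Graphical procedure.** Start with $J=\{1,\dots,m\}$. While some $i\in J$ satisfies $P_i\le\alpha w_i(J)$, reject $H_i$, claim the sign of $X_i$, and remove $i$ from $J$.

This is the procedure of [3] in its Markov chain form. Indeed, if a vertex $l$ is skipped and repeated visits in a row are merged, the walk has initial weights $w_i+w_lG_{li}$ and transitions $(G_{ij}+G_{il}G_{lj})/(1-G_{il}G_{li})$, read as zero when the denominator vanishes. These are the usual update rules. Our proofs use only (1), so any distribution on lists of distinct indices is allowed.

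### 2.2 Covering the error event

Let $\xi$ be a standard Gaussian vector in $\mathbb R^m$, with law $\gamma$, and represent $X-\theta$ as a linear image of $\xi$. A *false claim* is a pair $h=(i,\epsilon)$ with $\epsilon\in\{-1,1\}$ and $\epsilon\theta_i\le0$. A non-null coordinate has one false claim, and a null coordinate has two opposite ones. Write
$$
y_h=\epsilon X_i=\langle v_h,\xi\rangle-\delta_h,\qquad |v_h|=1,\quad \delta_h=|\theta_i|,
$$
and put $\rho_{gh}=\langle v_g,v_h\rangle$.

Let $\mathcal H(\pi)$ be the set of false claims on the entries of $\pi$, up to and including its first null entry if there is one. Write $g\prec h$ if the coordinate of $g$ strictly precedes that of $h$ on $\pi$. For $h\in\mathcal H(\pi)$, define
$$
C_h^\pi=\{\xi: y_g\le-c\text{ for all }g\prec h\},
$$
and set $C_h^\pi=\emptyset$ otherwise. Finally, let
$$
u_h(\xi)=\Pr\nolimits_\pi\{\xi\in C_h^\pi\},\qquad
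E_h=\{\xi: Q(y_h\wedge b)\le p\,u_h(\xi)\}.\tag{2}
$$
There are finitely many routes, so $u_h$ is upper semicontinuous and $E_h$ is closed. Since $u_h\le1$, we have $y_h\ge c$ on $E_h$.

**Lemma 1.** $\mathrm{dFWER}\le\gamma\big(\bigcup_hE_h\big)$.

*Proof.* Suppose that the first false claim made is $h=(i,\epsilon)$, and that the remaining set at that time is $J$. Every coordinate outside $J$ was rejected with the correct sign. It is therefore non-null, and its false claim $g$ has $y_g\le-c$. Hence $\xi\in C_h^\pi$ whenever $i$ is the first entry of $\pi$ in $J$, which gives $w_i(J)\le u_h(\xi)$. The rejection implies $Q(y_h)\le pw_i(J)$. In particular $w_i(J)>0$, so $Q(b)=pw_*\le pw_i(J)$. Thus $\xi\in E_h$. ∎

## 3 Charging errors to windows

The ordinary FWER guarantee and a union bound over the non-nulls give $\mathrm{dFWER}\le(1+m/2)\alpha$. This bound is loose because it lets the same level pay for a wrong sign at every hypothesis that receives it.

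Some reuse does occur. Test two hypotheses in a fixed order, with $X_1=s+Z$, $X_2=s-Z$, $Z\sim N(0,1)$ and $s>0$. The error probability is $2Q(c+s)$, which tends to $2p=\alpha$ as $s\downarrow0$. Exact control therefore amounts to showing that the one-sided level $p$ is used at most twice on average.

### 3.1 Sharing an error among routes

Fix a false claim $h$ and a closed set $A_h\subseteq E_h$. Decompose
$$
\xi=z+(y_h+\delta_h)v_h,\qquad z\perp v_h.
$$
Then $z$ is independent of the standard normal variable $y_h+\delta_h$. We call the set of points with a given $z$ an *$h$-line*.

Let $t_h(z)\ge c$ be the smallest value of $y_h$ at which this line meets $A_h$, and let $\xi_h(z)$ be the corresponding point. Put $t_h(z)=\infty$ if the line misses $A_h$. The function $t_h$ is lower semicontinuous, hence measurable. Define
$$
R_h=\{\xi:y_h\ge t_h(z)\}\supseteq A_h,
$$
$$
q_h^\pi(z)=\mathbf 1\{t_h<\infty,\ \xi_h(z)\in C_h^\pi\}\,
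\frac{Q(t_h+\delta_h)}{Q(t_h\wedge b)},\qquad
e_h^\pi=\mathbb E_z\,q_h^\pi(z).
$$
Both $q_h^\pi$ and $e_h^\pi$ lie in $[0,1]$. We call $e_h^\pi$ the *load* of $h$ on the route $\pi$.

**Lemma 2.** $\gamma(R_h)\le p\,\mathbb E_\pi e_h^\pi$.

*Proof.* If $t_h(z)<\infty$, then (2) at the point $\xi_h(z)$ gives
$$
1\le \frac{p\,\Pr_\pi\{\xi_h(z)\in C_h^\pi\}}{Q(t_h\wedge b)}.
$$
Multiply by $Q(t_h+\delta_h)$, which is the conditional probability of $R_h$ given $z$, and integrate over $z$. ∎

It remains to bound the total load on each route. We drop the superscript $\pi$ when the route is fixed.

### 3.2 Uniform conservativeness along a line

For $a\le c$ and $U\in(0,\infty]$, define the *window*
$$
W_h(a,U)=\{\xi:\ q_h(z)>0,\ \ t_h-(t_h\wedge b)+a<y_h<t_h+U\}.
$$
The next lemma is the ADDIS comparison, applied on a single line.

**Lemma 3.** Given $z$, the probability of $W_h(a,U)$ is at least $q_h(z)\{Q(a)-Q(c+U)\}$. Consequently,
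$$
\gamma(W_h(a,U))\ge e_h\{Q(a)-Q(c+U)\}.
$$

*Proof.* Assume $q_h(z)>0$. Put $x=t_h\wedge b\ge c$ and $s=t_h-x+\delta_h\ge0$, so that $q_h=Q(x+s)/Q(x)$. The conditional probability of the window is $Q(a+s)-Q(x+U+s)$. By (G1) in Appendix A,
$$
Q(a+s)\ge q_hQ(a),\qquad Q(x+U+s)\le q_hQ(x+U)\le q_hQ(c+U).
$$
Subtracting proves the lemma. ∎

Every point of $W_h(a,U)$ has the form $\xi_h(z)+\lambda v_h$, with $\xi_h(z)\in C_h$ and $a-b<\lambda<U$. At such a point,
$$
y_h>a,\qquad y_g\le-c+|\rho_{gh}|\max(b-a,U)\quad\text{for all }g\prec h.\tag{3}
$$
These two inequalities will make the windows on a route disjoint.

**Theorem 1.** If $b\le3c$, then for every $\theta$ and $\Sigma$,
$$
\mathrm{dFWER}\le K\alpha,\qquad
K=\frac1{2\left\{Q\!\left(\frac{b-c}2\right)-Q\!\left(\frac{b+3c}2\right)\right\}}.
$$

*Proof.* Take $A_h=E_h$ for every $h$, and fix a route. Use $a=(b-c)/2\in[0,c]$ and $U=(b+c)/2=b-a$.

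If $g\prec h$, then (3) gives $y_g\le a$ on $W_h$ and $y_g>a$ on $W_g$. The two windows of a null coordinate are disjoint because $a\ge0$. All windows on the route are therefore disjoint, and Lemma 3 gives $\sum_he_h\le2K$. Lemmas 1 and 2 finish the proof. ∎

### 3.3 Exact control at conventional levels

Let $r$ be the largest $|\Sigma_{ij}|$ over distinct $i,j$ that lie on a common route of positive probability. When $r$ is not too large, the window of a non-null can extend below zero, which leaves some probability to spare. A null has none to spare, so we treat its far tails separately.

**Theorem 2.** If $\alpha\le0.05$ and
$$
r\le\frac{c-0.1}{b+0.1},\tag{4}
$$
then $\mathrm{dFWER}\le\alpha$ for every $\theta$.

*Proof.* Here $c>1.95$. Put
$$
\kappa=Q(-0.1)-Q(c+1)>0.538,\qquad
\eta=\frac{Q(b+1)}{Q(b)}\le\frac{Q(2.95)}{Q(1.95)}<0.063,
$$
where the bound on $\eta$ uses (G1). Then
$$
\eta+\frac1{2\kappa}<1.\tag{5}
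$$

Call a null coordinate *active* if it is the first null entry of $\pi$ with probability at least $w_*$. The claims of an inactive null have $u_h<w_*$, so their sets $E_h$ are empty. For a claim $h$ of an active null and a claim $k$ of a non-null, take
$$
A_h=E_h\cap\{y_h\le b+1\},\qquad
A_k=E_k\cap\{|X_i|\le b+1\text{ for all active nulls }i\}.
$$
The union in Lemma 1 is covered by the sets $R_k$ and $R_h\cup\{y_h>b+1\}$.

Adjoining $\{y_h>b+1\}$ to $R_h$ adds probability $Q(b+1)\Pr_z\{t_h=\infty\}$. Activity gives
$$
Q(b+1)=\eta pw_*\le\eta p\Pr\nolimits_\pi\{h\in\mathcal H(\pi)\}.
$$
Also, $\Pr_z\{t_h=\infty\}\le1-e_h^\pi$ for every $\pi$. By Lemma 2, it therefore suffices to prove that each route of positive probability satisfies
$$
\sum_{k\text{ non-null}}e_k+\sum_{h\in\mathcal H(\pi)\text{ active null}}\{e_h+\eta(1-e_h)\}\le2.\tag{6}
$$

Fix such a route, and use the windows $W_k=W_k(-0.1,1)$ for its non-null claims. By (3) and (4), they are disjoint. Their union $O$ thus satisfies
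$$
\kappa\sum_ke_k\le\gamma(O).\tag{7}
$$
If $\mathcal H(\pi)$ contains no claim of an active null, (6) follows because $\kappa>1/2$.

Otherwise, let $h,h'$ be the two null claims in $\mathcal H(\pi)$. We show that $O$ does not meet $W_h(0,\infty)$. Suppose that $\xi$ lies in both $W_k$ and $W_h(0,\infty)$. Since $k\prec h$, moving along the $h$-line from $\xi_h(z)$ to $\xi$ gives
$$
y_k(\xi)\le-c+\rho_{kh}\{y_h(\xi)-t_h\}.
$$
We bound the last term according to the sign of $\rho_{kh}$.

* If $\rho_{kh}\le0$, the term is at most $rb$, because $y_h(\xi)-t_h>-b$.
* If $\rho_{kh}>0$, write $\xi$ as a point of $A_k$ plus $\lambda v_k$, with $\lambda<1$. Then $y_h(\xi)\le b+2$, so $y_h(\xi)-t_h\le b+2-c\le b+0.1$. The term is at most $r(b+0.1)$.

In both cases (4) gives $y_k(\xi)\le-0.1$, contradicting $\xi\in W_k$.

The set $W_h(0,\infty)$ lies in $\{y_h>0\}$ and has measure at least $e_h/2$ by Lemma 3. The same reasoning applies to $h'$. Writing $L=e_h+e_{h'}\le2$, we obtain $\gamma(O)\le(2-L)/2$. By (7) and (5), the left side of (6) is at most
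$$
L+(2-L)\left(\eta+\frac1{2\kappa}\right)\le2.\qquad∎
$$

### 3.4 Handling arbitrary correlation

When two claims on a route have correlation near $-1$, windows large enough for exact control can overlap. The example at the start of this section shows that both claims can then have load close to one. For small $\alpha$, we show that at most two claims on a route carry appreciable load. The total load of the others is bounded by the amount by which these two fall short of one.

**Theorem 3.** There is an absolute constant $\alpha_0>0$ with the following property. If $\alpha\le\alpha_0$ and $w_*\ge\alpha^{1/4}$, then $\mathrm{dFWER}\le\alpha$ for every $m$, every $\theta$ and every correlation matrix $\Sigma$.

The proof is in Appendix B. The example above shows that the bound $\alpha$ cannot be lowered, even when no null is true.

**Remark 1 (very small weights).** Some graphs contain edges with tiny weights. We may choose any cutoff $w_*\in(0,1]$ and let $\varepsilon$ be the largest weight below it, or zero if there is none. A false claim made with weight at most $\varepsilon$ has probability at most $m\alpha\varepsilon$ by a union bound. Lemma 1 covers all other first false claims, and the later proofs use only the sets (2). Hence all three theorems hold for this cutoff with $m\alpha\varepsilon$ added to the bound. In particular, for $\alpha\le\alpha_0$, every graph satisfies
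$$
\mathrm{dFWER}\le\alpha(1+m\alpha^{1/4}),
$$
with no condition on its weights or on $\Sigma$.

## 4 Numerical values

The table evaluates Theorems 1 and 2 at $\alpha=0.05$, where $c=1.960$. The last two columns are rounded conservatively.

| $w_*$ | $b$ | Exact control if $r$ is at most | Factor $K$ for arbitrary $\Sigma$ |
|---|---|---|---|
| $1/2$ | 2.241 | 0.79 | 1.13 |
| $1/4$ | 2.498 | 0.71 | 1.27 |
| $1/10$ | 2.807 | 0.63 | 1.49 |
| $1/100$ | 3.481 | 0.51 | 2.24 |

In a balanced one-way layout with known variance, both comparisons with a control and all pairwise comparisons have $r\le1/2$. For these designs, every graph with nonzero weights at least $1/100$ controls directional errors at level $0.05$ without adjustment.

If nothing is known about $\Sigma$ and $w_*=1/4$, one can run the graph at level $0.039$. Then $K<1.26$, so the dFWER is below $0.05$ for any number of hypotheses.

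## 5 Conclusion and Discussion

We have shown that the signs reported by a graphical procedure are protected at the nominal level under Gaussian correlation in two regimes. The first is moderate correlation at conventional levels, and the second is arbitrary correlation at small levels. Both results allow graphs that split, merge and recycle their weights. In each case the proof shows that a route carries a total load of at most two.

The results fall short of exact control for all graphs, levels and correlations simultaneously. At $\alpha=0.05$, we do not know whether the factor $K$ can be replaced by one when (4) fails. We also do not know whether the weight condition in Theorem 3 can be removed without the additive term of Remark 1. Finally, our model has known variances, and general graphs applied to $t$-statistics remain to be treated.

## Appendix A Useful inequalities

**(G1)** For $x\le x'$, the ratio $Q(x'+s)/Q(x+s)$ is nonincreasing in $s$. This follows from log-concavity of $Q$, and it expresses the uniform conservativeness of one-sided Gaussian $p$-values. In particular,
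$$
Q(x+x')\le2Q(x)Q(x')\qquad\text{for }x,x'\ge0.
$$

**(G2)** For $s\ge0$, we have $Q(x+s)\le e^{-xs}Q(x)$. This follows by shifting the variable of integration. Also, $\log Q(x)=-x^2/2+O(\log x)$ as $x\to\infty$.

**(G3)** (Gaussian isoperimetric inequality [2, 14]; see also [5].) In any finite dimension, if a Borel set has standard Gaussian measure $Q(u)$, then its open Euclidean $\ell$-neighborhood has measure at least $Q(u-\ell)$ for every $\ell>0$.

## Appendix B Proof of Theorem 3

Throughout, "for large $c$" means that $c$ exceeds an absolute constant. These requirements together determine $\alpha_0$. The assumption on $w_*$ gives $Q(b)\ge Q(c)^{5/4}$. Since $1.12^2>5/4$, (G2) shows that for large $c$,
$$
b\le1.12c,\qquad b+3\le1.13c.\tag{8}
$$

### Step 1: reduction to one route

Call a false claim *weak* if $\delta_h\le0.15c$, and *strong* otherwise. All null claims are weak. For weak $h$, take $A_h=E_h$. For strong $k$, let
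$$
F_k=E_k\setminus\bigcup_{h\text{ weak}}R_h.
$$
On $E_k$ we have $pu_k\ge Q(b)$, so $\gamma(F_k)\le p\,\mathbb E_\pi\gamma(F_k\cap C_k^\pi)/Q(b)$. By Lemmas 1 and 2, it suffices to show that every route satisfies
$$
\sum_{h\text{ weak}}e_h+\sum_{k\text{ strong}}\frac{\gamma(F_k\cap C_k)}{Q(b)}\le2.\tag{9}
$$

Fix a route. For $k\in\mathcal H(\pi)$, define
$$
D_k=\begin{cases}
F_k\cap C_k,&k\text{ strong},\\
\{\xi:q_k(z)>0,\ t_k\le y_k\le t_k+1\},&k\text{ weak}.
\end{cases}
$$
For weak $k$, (G2) gives
$$
\gamma(D_k)\ge\tfrac12\,\mathbb E_z\big[\mathbf 1\{q_k>0\}Q(t_k+\delta_k)\big]\ge\tfrac12Q(b)e_k.
$$
On every $D_k$,
$$
y_k\ge c,\qquad y_f\le-(c-1)\quad\text{for all }f\prec k.\tag{10}
$$
The functions $y_f$ are $1$-Lipschitz, so the sets $D_k$ are pairwise at distance at least $2c-1$. This includes the two opposite claims of a null.

We now single out up to two claims. Let $g$ be the first weak claim on the route, if there is one.

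* If $g$ belongs to a null, choose either of its claims as $g$ and let $h$ be the opposite claim.
* Otherwise, let $h$ be the first weak claim after $g$ with $\rho_{gh}<0$, if there is one.

Let $D$ be the union of $D_k$ over all other claims $k\in\mathcal H(\pi)$. Assign load zero to $g$ or $h$ if it does not exist. Then (9) follows from
$$
e_g+e_h+\frac{2\gamma(D)}{Q(b)}\le2.\tag{11}
$$

### Step 2: the other claims have small total load

We first show that, for large $c$, each $k\notin\{g,h\}$ satisfies $\gamma(D_k)\le Q(1.15c)$. There are three cases.

* If $k$ is strong, then $\langle v_k,\xi\rangle\ge1.15c$ on $D_k$.
* If $k$ is weak and $\rho_{gk}\ge0$, then $g\prec k$. By (10), $\langle v_k-v_g,\xi\rangle\ge1.85c-1$ on $D_k$, while $|v_k-v_g|\le\sqrt2$.
* If $k$ is weak and $\rho_{gk}<0$, then $g\prec h\prec k$. By (10), $\langle v_g+v_h,\xi\rangle\le-(1.7c-2)$ on $D_k$, while $|v_g+v_h|\le\sqrt2$.

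Since $1.7/\sqrt2>1.15$, the bound holds in each case.

The open neighborhoods of radius $c-1/2$ of these sets are disjoint. By (G3) and (G1), the neighborhood of $D_k$ has measure at least
$$
\gamma(D_k)\,\frac{Q(0.15c+1/2)}{Q(1.15c)}.
$$
Summing over $k$ and using (8) and (G2), we obtain
$$
\frac{2\gamma(D)}{Q(b)}
\le\frac{2Q(1.15c)}{Q(0.15c+1/2)\,Q(1.12c)}
=\exp\{-0.0228c^2+O(c)\}\le\frac14
$$
for large $c$. Thus (11) holds if $e_g+e_h\le7/4$. From now on, we may assume that both claims exist and that $e_g,e_h>3/4$.

### Step 3: the two remaining loads leave enough room

For $f\in\{g,h\}$, let
$$
B_f=\{z\in v_f^\perp:q_f(z)>0,\ t_f(z)\le b+1\},\qquad
\beta_f=\Pr\{z\notin B_f\}.
$$
Outside $B_f$ we have $q_f\le Q(b+1)/Q(b)\le1/2$. Hence
$$
\beta_f\le2(1-e_f)<\tfrac12.\tag{12}
$$
Also, $q_f\le e^{-c\delta_f}$ by (G2), so $e_f>3/4$ implies $\delta_f\le1$. We will prove
$$
\gamma(D)\le5(\beta_g+\beta_h)\,Q(1.15c).\tag{13}
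$$
For large $c$, we have $5Q(1.15c)\le Q(b)/4$ by (8). Then (12) and (13) give (11). To prove (13), we cover $D$ by three kinds of regions.

**(a) The region $-c/2\le y_f\le3c/2$, for $f\in\{g,h\}$.** Suppose that $\xi\in D_k$ with $k\notin\{g,h\}$, and that $y_f(\xi)\ge-c/2$. By (10), we cannot have $f\prec k$, and $k$ cannot be opposite to $f$. Therefore $k\prec f$.

For every $z'\in B_f$, we then have $y_k(\xi_f(z'))\le-c$, whereas $y_k(\xi)\ge c$. Thus $|\xi-\xi_f(z')|\ge2c$.

In the present region, (8) gives $|y_f(\xi)-t_f(z')|\le1.63c$. The projection $z$ of $\xi$ onto $v_f^\perp$ therefore satisfies
$$
|z-z'|\ge c\sqrt{4-1.63^2}\ge1.15c\qquad\text{for all }z'\in B_f.
$$
If $\beta_f=0$, then $B_f$ is dense and there is no such $z$. Otherwise, write $\beta_f=Q(u)$ with $u>0$. Applying (G3) to $B_f$ and then (G1) bounds this part of $D$ in measure by
$$
Q(u+1.15c)\le2\beta_fQ(1.15c).
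$$

**(b) The region $y_f>3c/2$, for $f\in\{g,h\}$.** Let $\xi\in D_k$ lie in this region. As in (a), $k\prec f$. We show that its projection $z$ is outside $B_f$.

Suppose instead that $z\in B_f$. Then $y_f(\xi)>b+1\ge t_f(z)$, so $\xi\in R_f$. By the definition of $F_k$, the claim $k$ must be weak. As we move up the $f$-line from $\xi_f(z)$ to $\xi$, the value $y_k$ rises from at most $-c$ to at least $c$. Hence $\rho_{kf}>0$. Every $z'\in B_f$ now satisfies
$$
-c\ge\langle v_k,z'\rangle+\rho_{kf}\{t_f(z')+\delta_f\}-\delta_k
\ge\langle v_k,z'\rangle-0.15c.
$$
Thus $\langle v_k,z'\rangle<0$ throughout $B_f$. This forces $\beta_f\ge1/2$, contradicting (12).

Since $z$ and $y_f$ are independent, this part of $D$ has measure at most $\beta_fQ(1.5c)$.

**(c) The region where both $y_g$ and $y_h$ are below $-c/2$.** In this region,
$$
\langle v_g+v_h,\xi\rangle<-c+2\le-0.9c.
$$
Put $\sigma=|v_g+v_h|$. The region is empty if $\sigma=0$, which includes the case where $g$ belongs to a null. Otherwise its measure is at most $Q(0.9c/\sigma)$. In that case $g\prec h$, the correlation $\rho=\rho_{gh}$ lies in $(-1,0)$, and $\sigma^2=2(1-|\rho|)$.

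For $z\in B_h$, the inequality $y_g(\xi_h(z))\le-c$ and the bounds $\delta_g,\delta_h\le1$ give
$$
\langle v_g,z\rangle\le|\rho|(b+2)+1-c.\tag{14}
$$
For Gaussian $z\in v_h^\perp$, the left side is centered normal with variance $1-\rho^2\ge\sigma^2/2$. Since $\beta_h<1/2$, the right side of (14) must be positive. By (8), for large $c$,
$$
|\rho|>\frac{c-1}{b+2}\ge\frac78,\qquad\text{so}\qquad\sigma\le\frac12.
$$
The right side of (14) is also at most $b+3-c\le0.13c$. It follows that
$$
\beta_h\ge Q(0.13\sqrt2\,c/\sigma)\ge Q(0.2c/\sigma).
$$
By (G1), the region has measure at most
$$
Q(0.9c/\sigma)\le2Q(0.2c/\sigma)\,Q(0.7c/\sigma)\le2\beta_hQ(1.4c).
$$

The regions in (a), (b) and (c) cover $\mathbb R^m$. Adding their bounds gives (13), which completes the proof of Theorem 3. ∎
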